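\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{The conjectures of Euler and MacNeish for transitive nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of mutually orthogonal Latin squares is transitive if the automorphism group of the corresponding net is transitive on points, that is, on the cells of the squares. Euler conjectured in 1782 that there are no orthogonal Latin squares of order $2$ modulo $4$, and MacNeish conjectured in 1922 that the number of mutually orthogonal squares is less than each prime power factor of the order. Both conjectures are false in general. Keita and Shapiro recently asked whether transitivity restores MacNeish's bound, and showed that it does for regular groups which fix every parallel class. This paper settles both conjectures for the full automorphism group. Euler's conjecture is true for transitive sets. MacNeish's conjecture is false, even for regular groups, and no prime power factor other than $2$ gives any bound on the number of squares.
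\end{abstract}

\maketitle

\section{Introduction}

The study of orthogonal Latin squares goes back to 1782, when Euler \cite{Euler} conjectured that no orthogonal pair has order $n\equiv2\pmod4$. A set of $r-2$ mutually orthogonal Latin squares of order $n$ is equivalent to a net of order $n$ and degree $r$. In 1922 MacNeish \cite{MacNeish} constructed nets of degree $g+1$, where $g$ is the least prime power factor of $n$, and conjectured that no larger degree is possible. Euler's conjecture is the case $g=2$. Parker \cite{Parker} disproved MacNeish's conjecture in 1959, and Bose, Shrikhande and Parker \cite{BSP} showed that Euler's fails for every order greater than $6$.

MacNeish's nets have a group of automorphisms which is transitive on points, and it is natural to ask whether a counterexample can be equally symmetric. His bound holds for translation nets, which admit a point-regular group fixing every parallel class; see \cite{Jungnickel,Sprague} for this theory. In 2026 Keita and Shapiro \cite{KS} raised the problem for transitive sets of Latin squares and proved the bound in the simply transitive case. The groups in all of this work fix every parallel class. However an automorphism of a net may permute the classes, as transposition of a square interchanges rows and columns, and it is the full group that determines whether the associated graph is vertex-transitive, or the associated code is transitive. For this group the known results mainly concern affine planes, which are the nets of degree $n+1$. A plane of order $n\equiv2\pmod 4$ with $n>2$ has no involutory collineation \cite{Hughes}, and an affine plane with an abelian point-regular group has prime power order \cite{BJS}.

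We call a net \emph{transitive} if its full automorphism group is transitive on points. Our main result decides both conjectures for such nets.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] A transitive net of order $n\equiv2\pmod4$ has degree at most $3$.
\item[(b)] Let $g>2$ be a prime power or an odd integer. Then there are nets of arbitrarily large degree $r$ and of order $gm$, with $\gcd(g,m)=1$, which admit a group of automorphisms that is regular on points and transitive on lines. Moreover every prime power factor of $m$ is greater than $r$.
\end{enumerate}
\end{theorem}

Thus a prime power factor $g$ of the order bounds the degree of a transitive net if and only if $g=2$. The bound in (a) is attained by the Cayley table of a cyclic group. Deleting a parallel class may destroy transitivity, so (a) is stronger than its special case for pairs of squares. As an example of (b), there is a transitive set of $167$ mutually orthogonal Latin squares of order $3\cdot 9464^N$ for some $N$, where MacNeish's conjecture allows only two. The groups in (b) permute the classes, so these nets are not counterexamples in the narrower sense of \cite{KS}. They show that the theorem for simply transitive groups fails completely once the classes may move.

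There is also a consequence for graphs. We say that a strongly regular graph has \emph{type} $L_r(n)$ if its parameters are $(n^2,\,r(n-1),\,n-2+(r-1)(r-2),\,r(r-1))$.

\begin{corollary}\label{graphs}
Let $r\geqslant4$ and $n\equiv2\pmod4$, with $n>\frac12(r-1)(r^3-r^2+r+2)$. Then no strongly regular graph of type $L_r(n)$ is vertex-transitive.
\end{corollary}

\medskip\noindent
\textit{The ideas behind the proof:}\quad
For (a), two parity arguments produce an involution which fixes a point and every parallel class. We then factorise the point stabiliser using a Sylow normaliser and compare $2$-parts of orders. This yields a smaller transitive net, whose order is again $2$ modulo $4$. For (b), we start from a transversal design with fibres of size $g$ and index $\lambda$ coprime to $g$, and enlarge the fibres by a power of $\lambda$ so that the index drops to one. Reducing the index by linear algebra is an idea of Wilson \cite{Wilson}, developed by Blanchard \cite{Blanchard}. The new feature here is that a regular group survives the process, even though it moves the fibres and may stabilise pairs of points.

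\medskip
Section~\ref{s:prelim} contains preliminary results, and Section~\ref{s:lift} develops the lifting construction. In Section~\ref{s:cases} we treat in separate subsections the cases where $g=2$, where $g$ is odd, and where $g$ is a larger power of $2$. These are assembled in Section~\ref{s:proof}. Our examples have very large order compared with their degree, so they do not decide whether a transitive affine plane must have prime power order. We also do not know the least order of a transitive net exceeding MacNeish's bound.

\medskip
We end this section with the definitions. A \emph{net} of order $n\geqslant2$ and degree $r\geqslant3$ is a set of $n^2$ points with $r$ partitions, called \emph{(parallel) classes}, each consisting of $n$ \emph{lines} of size $n$, such that lines from different classes meet in exactly one point. An \emph{automorphism} is a permutation of the points which maps lines to lines. Two distinct lines lie in the same class exactly when they are disjoint, so every automorphism permutes the classes. A \emph{prime power factor} of $n$ is the full power of a prime dividing $n$.

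\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

All groups are finite and act on the right. We write
\begin{itemize}
\item $n_2$ for the $2$-part of a positive integer $n$;
\item $G_\alpha$ for the stabiliser in $G$ of a point or subset $\alpha$, and $N_G(Q)$ for the normaliser of a subgroup $Q$;
\item $\Z_\lambda$ for the integers modulo $\lambda$, and $\F_q$ for the field of order $q$;
\item $\delta(c)=1$ if $c=0$, and $\delta(c)=0$ otherwise.
\end{itemize}

\subsection{Results on finite rings and fields}

\begin{lemma}\label{ring}
Let $\lambda\geqslant2$, and let $d$ be a positive integer. There is a commutative ring $\Lambda$ of order $\lambda^d$ with an additive surjection $\rho:\Lambda\to\Z_\lambda$ and a subset $Z$ of size $2^d$, such that the difference of any two distinct elements of $Z$ is a unit.
\end{lemma}

\begin{proof}
By the Chinese Remainder Theorem there is a monic polynomial $f\in\Z_\lambda[X]$ of degree $d$ which is irreducible modulo each prime $p$ dividing $\lambda$. Put $\Lambda=\Z_\lambda[X]/(f)$, and represent its elements by polynomials of degree less than $d$. Let $\rho$ take the constant term, and let $Z$ consist of the polynomials with all coefficients in $\{0,1\}$. The maximal ideals of $\Lambda$ are the ideals $p\Lambda$, and none of them contains the difference of two distinct elements of $Z$.
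\end{proof}

\begin{lemma}\label{function}
Let $A$ be an additive abelian group of order $g$, let $s\equiv1\pmod g$ be a prime, and let $q=s^2$. There is a function $h:\F_q\to A$ such that the following hold for all $c\in A$.
\begin{enumerate}
\item[(i)] There are exactly $q(q-1)/g$ ordered pairs $(z,z')$ of distinct elements of $\F_q$ with $h(z)-h(z')=c$.
\item[(ii)] If $\gamma,\gamma'\in\F_q$ are linearly independent over $\F_s$ and $w\in\F_q$, then there are exactly $(q-1)/g+\delta(c)$ elements $z\in\F_q$ with $h(\gamma z)-h(\gamma'z+w)=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=gk+1$, and choose $\eta:\F_s\to A$ taking the value $0$ exactly $k+1$ times and every other value exactly $k$ times. The number of pairs $(\xi,\xi')\in\F_s^2$ with $\eta(\xi)-\eta(\xi')=c$ is
\begin{equation}\label{e:eta}
gk^2+2k+\delta(c)=(q-1)/g+\delta(c).
\end{equation}
Put $h(z)=\eta(\Tr(z))$, where $\Tr$ is the trace from $\F_q$ to $\F_s$. The fibres of $\Tr$ have size $s$, so the number of pairs in $\F_q^2$ with $h(z)-h(z')=c$ is $q$ times \eqref{e:eta}. Removing the $q\delta(c)$ pairs with $z=z'$ gives (i). In (ii), the map $z\mapsto(\Tr(\gamma z),\Tr(\gamma'z+w))$ is a bijection from $\F_q$ to $\F_s^2$, so the required number is \eqref{e:eta}.
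\end{proof}

\subsection{Results on automorphisms of nets}

The first lemma is standard.

\begin{lemma}\label{subnet}
Let $Q$ be a $2$-group of automorphisms of a net of even order and degree $r$. Suppose that $Q$ fixes a point and every class. Then the fixed points of $Q$, together with their intersections with the fixed lines, form a net of even order and degree $r$.
\end{lemma}

\begin{proof}
Every line through a fixed point is fixed, and fixed lines from different classes meet in a fixed point. Hence, if $Q$ fixes $m_i$ lines of class $i$, then $m_i\geqslant1$ and $Q$ has exactly $m_im_j$ fixed points whenever $i\neq j$. Since $r\geqslant3$, the $m_i$ have a common value $m$, and the fixed structure is a net of order $m$. Each class has an even number of lines and $Q$ is a $2$-group, so $m$ is even.
\end{proof}

The sign argument in the next lemma is familiar from Hughes' theorem on planes \cite{Hughes}. The second part rests on a known restriction on autotopisms of Latin squares, see \cite{MMM}. We include both proofs.

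\begin{lemma}\label{involution}
Let $t$ be an automorphism of order $2$ of a net of order $n\equiv2\pmod4$ and degree at least $4$.
\begin{enumerate}
\item[(i)] If $t$ moves a class, then $t$ is an odd permutation of the points.
\item[(ii)] If $t$ fixes every class, then $t$ fixes a point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L$ be a line in a class moved by $t$. Then $t$ fixes the unique point of $L\cap L^t$, and any fixed point on $L$ lies on $L^t$. So $t$ has exactly one fixed point on each of the $n$ lines of this class. Therefore $t$ is a product of $n(n-1)/2$ transpositions, and this number is odd.

(ii) Suppose that $t$ fixes no point. Then at most one class contains a fixed line, so there are three classes containing none. Give each line $L$ in these classes a sign, in such a way that $L$ and $L^t$ have opposite signs. For $i=1,2,3$ let $\epsilon_i(\alpha)=\pm1$ be the sign of the line of the $i$-th class through the point $\alpha$. In each class half of the signs are positive, so $\sum_\alpha\epsilon_i(\alpha)\epsilon_j(\alpha)=0$ for $i\ne j$. Hence
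\[
\sum_\alpha\bigl(\epsilon_1(\alpha)+\epsilon_2(\alpha)\bigr)\bigl(\epsilon_1(\alpha)+\epsilon_3(\alpha)\bigr)=n^2.
\]
Each summand is $0$ or $4$, and the distinct points $\alpha$ and $\alpha^t$ contribute equally. Thus $8$ divides $n^2$, which is a contradiction.
\end{proof}

\section{Lifting a transversal design to a net}\label{s:lift}

We use the following hypothesis throughout this section.

\begin{hypothesis}\label{design}
Let $g,\lambda\geqslant2$ and $r\geqslant3$. Let $Y$ be a disjoint union of sets $Y_i$ of size $g$, called \emph{fibres}, for $i$ in a set $I$ of size $r$. A \emph{transverse pair} is a $2$-subset of $Y$ not contained in a fibre. Let $E$ be a group acting on $Y$ and permuting the fibres, and write $Y_ix=Y_{ix}$ for $x\in E$. Let $D\subseteq Y$ meet each fibre in exactly one point, and let $\theta:E\to\Z_\lambda$ be a homomorphism. Assume that, for every transverse pair $\pi$,
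\begin{enumerate}
\item[(A)] there are exactly $\lambda$ elements $e\in E$ with $\pi\subseteq De$; and
\item[(B)] $\theta$ is injective on the setwise stabiliser $E_\pi$.
\end{enumerate}
\end{hypothesis}

We denote by $y_i(e)$ the point of $De$ in $Y_i$, so that $y_{ix}(ex)=y_i(e)x$ for all $e,x\in E$. Each $e$ determines exactly one transverse pair meeting two given fibres, so (A) implies that $|E|=g^2\lambda$. Our objective is the following result.

\begin{proposition}\label{lift}
Suppose that Hypothesis~\ref{design} holds. Then, for some $N$ with $2^N>r$, there is a net of degree $r$ and order $g\lambda^N$ with a point-regular group $G$ of automorphisms. If $E$ is transitive on $Y$, then $G$ is transitive on lines.
\end{proposition}

We first label the $\lambda$ elements in (A) in a way that is compatible with $E$.

\begin{lemma}\label{label}
Suppose that Hypothesis~\ref{design} holds. There is a function $\ell(\pi,e)\in\Z_\lambda$, defined for transverse pairs $\pi$ and $e\in E$ with $\pi\subseteq De$, such that
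\begin{enumerate}
\item[(i)] for each $\pi$, the map $e\mapsto\ell(\pi,e)$ is a bijection onto $\Z_\lambda$; and
\item[(ii)] $\ell(\pi x,ex)=\ell(\pi,e)+\theta(x)$ for all $x\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one transverse pair $\pi$ from each $E$-orbit. The group $E_\pi$ acts semiregularly by right multiplication on $\{e\in E\mid\pi\subseteq De\}$, a set of size $\lambda$ by (A). By (B) it also acts semiregularly on $\Z_\lambda$, with $x$ acting as addition of $\theta(x)$. Hence there is an $E_\pi$-equivariant bijection $\ell(\pi,\cdot)$ between these sets. Formula (ii) now extends $\ell$ unambiguously to the orbit of $\pi$, and (i) is preserved.
\end{proof}

Fix $d$ with $2^d>r$, and take $\Lambda,\rho,Z$ as in Lemma~\ref{ring}. Let $\mathcal T$ be the set of injective maps $I\to Z$. The next lemma allows us to prescribe a separate correction for each pair of fibres.

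\begin{lemma}\label{differences}
Let $\psi_{ij}=\psi_{ji}\in\Z_\lambda$ be given for all distinct $i,j\in I$. There are elements $\omega_i(\tau)\in\Lambda$, for $i\in I$ and $\tau\in\mathcal T$, such that
\[
\sum_{\tau\in\mathcal T}\rho\left(\frac{\omega_i(\tau)-\omega_j(\tau)}{\tau(i)-\tau(j)}\right)=\psi_{ij}\qquad\text{for all }i\neq j.
\]
\end{lemma}

\begin{proof}
The left side is symmetric in $i,j$ and additive in $\omega$. So we may assume that $\psi_{ij}=0$ except on a single $2$-subset $\{k,l\}$. Since $|Z|>r$, there are $\tau,\tau'\in\mathcal T$ which differ at $l$ and nowhere else. For $c\in\Lambda$ put $\omega_k(\tau)=c$ and $\omega_k(\tau')=-c$, and let all other values be $0$. The sum is zero if $k\notin\{i,j\}$. For $\{k,j\}$ with $j\ne l$, its two possibly non-zero terms cancel. For $\{k,l\}$ it equals
\[
\rho\left(c\cdot\frac{\tau(l)-\tau'(l)}{(\tau(k)-\tau(l))(\tau(k)-\tau'(l))}\right).
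\]
The fraction is a unit and $\rho$ is surjective, so we can choose $c$ to make this $\psi_{kl}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lift}]
Take $\ell$ as in Lemma~\ref{label}, and for $i\neq j$ and $e\in E$ put
\[
\psi_{ij}(e)=\ell(\{y_i(e),y_j(e)\},e)-\theta(e).
\]
By Lemma~\ref{label}(ii) we have $\psi_{ix,jx}(ex)=\psi_{ij}(e)$ for all $x\in E$. Choose elements $\omega_i(\tau)$ by applying Lemma~\ref{differences} to the values $\psi_{ij}(1)$.

Let $R$ be the ring of all functions $E\times\mathcal T\to\Lambda$, with pointwise operations. Then $|R|=\lambda^N$, where $N=d|E||\mathcal T|$, and $2^N>r$. The group $E$ acts on $R$ by ring automorphisms via $a^x(k,\tau)=a(kx^{-1},\tau)$. Define
\[
\sigma:R\to\Z_\lambda,\qquad \sigma(a)=\sum_{k\in E}\sum_{\tau\in\mathcal T}\rho(a(k,\tau)).
\]
This is an additive surjection with $\sigma(a^x)=\sigma(a)$. For $i\in I$ and $e\in E$, define $t_i,w_i(e)\in R$ by
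\[
t_i(k,\tau)=\tau(ik^{-1}),\qquad
w_i(e)(k,\tau)=\begin{cases}\omega_{ie^{-1}}(\tau)&\text{if }k=e,\\0&\text{otherwise.}\end{cases}
\]
Then $t_i-t_j$ is a unit of $R$ for $i\neq j$, and the definitions give
\begin{equation}\label{e:equivariant}
t_i^x=t_{ix}\qquad\text{and}\qquad w_i(e)^x=w_{ix}(ex).
\end{equation}
Moreover, by the choice of the $\omega_i(\tau)$,
\begin{equation}\label{e:correction}
\sigma\left(\frac{w_i(e)-w_j(e)}{t_i-t_j}\right)=\psi_{ie^{-1},je^{-1}}(1)=\psi_{ij}(e).
\end{equation}

Consider the semidirect product of $R\times R$ by $E$, with multiplication
\[
(e,a,b)(x,a',b')=(ex,\ a^x+a',\ b^x+b').
\]
Since $\sigma$ is $E$-invariant and $\theta$ is a homomorphism, the subset
\[
G=\{(e,a,b)\mid\sigma(a)=\theta(e)\}
\]
is a subgroup. Its order is $|E||R|^2/\lambda=n^2$, where $n=g|R|=g\lambda^N$. The elements of $G$ will be the points of our net. For $i\in I$ define
\[
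c_i:G\to Y_i\times R,\qquad c_i(e,a,b)=\bigl(y_i(e),\ b+t_ia+w_i(e)\bigr).
\]

\medskip\noindent
\textit{Claim 1:} For $i\ne j$, the map $(c_i,c_j):G\to(Y_i\times R)\times(Y_j\times R)$ is a bijection.

\medskip\noindent
Both sets have size $n^2$, so it suffices to recover $(e,a,b)$ from its image. The first components give the transverse pair $\pi=\{y_i(e),y_j(e)\}$. Subtracting the second components and dividing by $t_i-t_j$ gives
\[
z=a+\frac{w_i(e)-w_j(e)}{t_i-t_j}.
\]
By \eqref{e:correction} and the definition of $G$, we have $\sigma(z)=\theta(e)+\psi_{ij}(e)=\ell(\pi,e)$. By Lemma~\ref{label}(i) this determines $e$. Then $z$ determines $a$, and the value of $c_i$ determines $b$. This proves Claim~1.

\medskip
Thus the preimages under $c_i$ of the $n$ elements of $Y_i\times R$ are the lines of the $i$-th class of a net of order $n$ and degree $r$.

\medskip\noindent
\textit{Claim 2:} Right multiplication by an element of $G$ is an automorphism of this net.

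\medskip\noindent
Let $\alpha\in G$ and $c_i(\alpha)=(y,v)$. It follows from \eqref{e:equivariant} that, for $(x,a',b')\in G$,
\begin{equation}\label{e:lines}
c_{ix}\bigl(\alpha\,(x,a',b')\bigr)=\bigl(yx,\ v^x+b'+t_{ix}a'\bigr).
\end{equation}
The right side depends on $\alpha$ only through $(y,v)$. So each line of class $i$ is mapped into, and hence onto, a line of class $ix$, proving Claim~2.

\medskip
Therefore $G$ is a point-regular group of automorphisms. By \eqref{e:lines}, the elements $(1,0,b')$ act transitively on the lines $(y,v)$ with a given $y$. Also $G$ projects onto $E$, since $\sigma$ is surjective. Hence $G$ is transitive on lines if $E$ is transitive on $Y$.
\end{proof}

\section{Transitive nets with a given factor in the order}\label{s:cases}

\subsection{The case $g=2$}

\begin{proposition}\label{two}
There is no transitive net of degree $r\geqslant4$ and order $n\equiv2\pmod4$.
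\end{proposition}

\begin{proof}
Suppose for a contradiction that $\N$ is such a net, with $n$ as small as possible. Let $G$ be its automorphism group, and let $K$ be the normal subgroup consisting of the automorphisms which fix every class.

\medskip\noindent
\textit{Claim 1:} There is a point $\alpha$ such that $|K_\alpha|$ is even.

\medskip\noindent
Since $G$ is transitive on $n^2$ points, $4$ divides $|G|$. The elements inducing even permutations of the points form a subgroup of index at most $2$, so this subgroup contains an involution $t$. By Lemma~\ref{involution}(i) we have $t\in K$, and by Lemma~\ref{involution}(ii) $t$ fixes a point. This proves Claim~1.

\medskip
Let $Q$ be a Sylow $2$-subgroup of $K_\alpha$, and put $H=N_G(Q)$. By Lemma~\ref{subnet}, the fixed points of $Q$ form a net $\N'$ of degree $r$ and even order $m$, and $m<n$ since $Q\neq1$. The group $H$ acts on $\N'$ by automorphisms.

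\medskip\noindent
\textit{Claim 2:} $H$ is transitive on the points of $\N'$.

\medskip\noindent
This is the usual Sylow argument of Witt. Let $\alpha^x$ be fixed by $Q$, where $x\in G$. As $K$ is normal in $G$, the group $xQx^{-1}$ is a Sylow $2$-subgroup of $K_\alpha$. So $xQx^{-1}=k^{-1}Qk$ for some $k\in K_\alpha$. Then $kx\in H$ and $\alpha^{kx}=\alpha^x$, proving Claim~2.

\medskip
The Frattini argument gives the factorisation $G_\alpha=K_\alpha H_\alpha$. Hence $|G_\alpha:H_\alpha|=|K_\alpha:N_{K_\alpha}(Q)|$, which is odd. Using Claim~2 we obtain
\[
(m^2)_2=\frac{|H|_2}{|H_\alpha|_2}\leqslant\frac{|G|_2}{|G_\alpha|_2}=(n^2)_2=4.
\]
Since $m$ is even, it follows that $m\equiv2\pmod4$. Thus $\N'$ contradicts the minimality of $n$.
\end{proof}

The two remaining subsections use the following notation.

\begin{hypothesis}\label{prime}
Let $g\geqslant3$, let $s>g^2$ be a prime with $s\equiv1+g\pmod{g^2}$, and let $q=s^2$. Write $s=gk+1$, so that $k\equiv1\pmod g$ and $(q-1)/g=k(gk+2)$.
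\end{hypothesis}

By Dirichlet's theorem there are infinitely many such primes $s$ for each $g$.

\subsection{The case where $g$ is odd}

\begin{proposition}\label{odd}
Suppose that Hypothesis~\ref{prime} holds with $g$ odd. Then Hypothesis~\ref{design} can be satisfied with $r=q$ and $\lambda=q(q-1)/g$, and with $E$ transitive on $Y$. Moreover $\gcd(g,\lambda)=1$.
\end{proposition}

\begin{proof}
We have $\lambda=qk(gk+2)\equiv2\pmod g$, so $\gcd(g,\lambda)=1$. Let $Y=\F_q\times\Z_g$, with fibres determined by the first coordinate. Let $E$ be the transitive group of all maps
\[
(u,a)\mapsto(\mu u+\beta,\ a+c),\qquad\text{where }\mu\in\F_q^*,\ \beta\in\F_q,\ c\in\Z_g.
\]
Take $h$ as in Lemma~\ref{function} with $A=\Z_g$, and put $D=\{(u,h(u))\mid u\in\F_q\}$.

For each $b\in\Z_g$, the group $E$ is regular on the ordered pairs $((u,a),(u',a'))$ with $u\ne u'$ and $a-a'=b$. By Lemma~\ref{function}(i), exactly $\lambda$ of these pairs lie in $D\times D$. Hence, for every transverse pair $\pi$, there are exactly $\lambda$ elements $e$ with $\pi e^{-1}\subseteq D$. This is (A).

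Since $g$ is odd, $(q-1)_2$ divides $\lambda$. So there is a homomorphism $\F_q^*\to\Z_\lambda$ which is injective on the Sylow $2$-subgroup. Define $\theta$ by applying this homomorphism to $\mu$. Only the identity fixes both points of a transverse pair $\pi$, so $|E_\pi|\leqslant2$. An element interchanging the two points has $\mu=-1$, and therefore does not lie in the kernel of $\theta$. This is (B).
\end{proof}

For $g=3$ and $s=13$ we have $r=169$ and $\lambda=9464$. With Proposition~\ref{lift}, this gives the example mentioned in the introduction.

\subsection{The case where $g$ is a power of $2$ and $g\geqslant4$}

Now $\lambda$ must be odd, so (B) forbids any involution interchanging the points of a transverse pair. We therefore keep only the multipliers $\mu$ of odd order. To compensate we use $g$ copies of $\F_q$, permuted by a group of order $g^2$, and apply a different linear form on each copy. The last device is familiar from the difference sets of McFarland \cite{McFarland}, and from the relative difference sets in \cite{DJM}.

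\begin{proposition}\label{even}
Suppose that Hypothesis~\ref{prime} holds with $g$ a power of $2$. Then Hypothesis~\ref{design} can be satisfied with $r=gq$ and $\lambda=q(q-1)/(2g)$, and with $E$ transitive on $Y$. Moreover $\lambda$ is odd.
\end{proposition}

\begin{proof}
Since $4$ divides $g$ and $k$ is odd, $(q-1)/g=k(gk+2)$ is twice an odd number. Let $M$ be the subgroup of index $2g$ in $\F_q^*$. Then $|M|$ and $\lambda=q|M|$ are odd, and the subgroup $\pm M$ has index $g$.

Put $F=\F_g$. Choose representatives $\gamma_v$, for $v\in F$, of the $g$ cosets of $\pm M$, in such a way that any two are linearly independent over $\F_s$. They may be chosen one at a time: each coset has $(s^2-1)/g$ elements, the earlier choices exclude at most $(g-1)(s-1)$ elements, and $s>g^2$.

Let $Y=\F_q\times F\times F$, with fibres determined by the first two coordinates. Let $E$ consist of all maps
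\[
(u,v,a)\mapsto(\mu u+\beta,\ v+f,\ a+fv+c),\qquad\text{where }\mu\in M,\ \beta\in\F_q,\ f,c\in F.
\]
These maps form a group which permutes the fibres and is transitive on $Y$. Take $h$ as in Lemma~\ref{function} with $A$ the additive group of $F$, and put
\[
D=\{(u,v,h(\gamma_vu))\mid u\in\F_q,\ v\in F\}.
\]
Define $\theta$ by applying to $\mu$ an embedding of the cyclic group $M$ in $\Z_\lambda$.

\medskip\noindent
\textit{Claim 1:} Condition (B) holds.

\medskip\noindent
Let $e\in E_\pi$ with $\theta(e)=0$, so that $\mu=1$. Then $e^2$ is the map $(u,v,a)\mapsto(u+2\beta,v,a+f^2)$. It fixes the points of $\pi$, so $\beta=0$ and $f=0$. Hence $e$ fixes every fibre, and therefore fixes both points of $\pi$. This forces $c=0$, so $e=1$.

\medskip\noindent
\textit{Claim 2:} Condition (A) holds.

\medskip\noindent
Let $\pi=\{(u,v,a),(u',v',a')\}$ be a transverse pair. It suffices to count the elements $e$ with $\pi e\subseteq D$. Put $z=\mu u+\beta$, and use $z$ as a parameter in place of $\beta$. The requirement that the image of the first point lies in $D$ determines $c$. Given this, the image of the second point lies in $D$ if and only if
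\begin{equation}\label{e:count}
h(\gamma_{v+f}\,z)+h\bigl(\gamma_{v'+f}\,(z+\mu(u'-u))\bigr)=a+a'+f(v+v').
\end{equation}
We must show that \eqref{e:count} has $\lambda$ solutions $(\mu,f,z)\in M\times F\times\F_q$. Note that sums and differences agree in $F$.

\medskip\noindent
\emph{Case 1: $v\neq v'$.}\quad Here $\gamma_{v+f}$ and $\gamma_{v'+f}$ are linearly independent. By Lemma~\ref{function}(ii), for given $\mu$ and $f$ the number of solutions $z$ is $(q-1)/g+\delta(a+a'+f(v+v'))$. The last term equals $1$ for exactly one $f\in F$. So there are $q$ solutions for each $\mu$, and $q|M|=\lambda$ in total.

\medskip\noindent
\emph{Case 2: $v=v'$.}\quad Here $u\neq u'$. For $w\in\F_q^*$, let $\nu(w)$ be the number of $z\in\F_q$ with $h(z)+h(z+w)=a+a'$. Translating $z$ by $w$ shows that $\nu(w)=\nu(-w)$. For given $\mu$ and $f$, equation \eqref{e:count} has $\nu(\gamma_{v+f}\,\mu(u'-u))$ solutions. As $\mu$ and $f$ vary, $\gamma_{v+f}\,\mu(u'-u)$ runs exactly once through a set of coset representatives for $\{\pm1\}$ in $\F_q^*$. By Lemma~\ref{function}(i), the total number of solutions is therefore
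\[
\frac12\sum_{w\neq0}\nu(w)=\frac{q(q-1)}{2g}=\lambda.
\]
This proves Claim~2, and hence the proposition.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Part (a) is Proposition~\ref{two}. For part (b), the integer $g$ is either odd or a power of $2$ greater than $2$. Choose $s$ as in Hypothesis~\ref{prime}. By Proposition~\ref{odd} or~\ref{even}, Hypothesis~\ref{design} holds with $r\geqslant s^2$, with $\gcd(g,\lambda)=1$, and with $E$ transitive on $Y$. Proposition~\ref{lift} then gives a net of degree $r$ and order $gm$, where $m=\lambda^N$, together with a point-regular and line-transitive group. Every prime power factor of $m$ is at least $2^N>r$. Since $s$ may be taken arbitrarily large, Theorem~\ref{main} is proved. \qed

\medskip
\begin{proof}[Proof of Corollary~\ref{graphs}]
By a theorem of Bruck \cite{Bruck}, a strongly regular graph $\Gamma$ of type $L_r(n)$ with $n>\frac12(r-1)(r^3-r^2+r+2)$ is the collinearity graph of a net of order $n$ and degree $r$. In this net a point off a line is collinear with exactly $r-1$ points of that line. So a clique not contained in a line meets every line in at most $r-1$ points. Considering the $r$ lines through one of its points, we see that such a clique has size at most $1+r(r-2)=(r-1)^2<n$. Hence the lines are exactly the cliques of size $n$, and every automorphism of $\Gamma$ is an automorphism of the net. By Theorem~\ref{main}(a), $\Gamma$ is not vertex-transitive.
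\end{proof}

\begin{thebibliography}{99}

\bibitem{Blanchard} J. L. Blanchard, A construction for orthogonal arrays with strength $t\geqslant3$, \emph{Discrete Math.} 137 (1995), 35--44.

\bibitem{BJS} A. Blokhuis, D. Jungnickel and B. Schmidt, Proof of the prime power conjecture for projective planes of order $n$ with abelian collineation groups of order $n^2$, \emph{Proc. Amer. Math. Soc.} 130 (2002), 1473--1476.

\bibitem{BSP} R. C. Bose, S. S. Shrikhande and E. T. Parker, Further results on the construction of mutually orthogonal Latin squares and the falsity of Euler's conjecture, \emph{Canad. J. Math.} 12 (1960), 189--203.

\bibitem{Bruck} R. H. Bruck, Finite nets. II. Uniqueness and imbedding, \emph{Pacific J. Math.} 13 (1963), 421--457.

\bibitem{DJM} J. A. Davis, J. Jedwab and M. Mowbray, New families of semi-regular relative difference sets, \emph{Des. Codes Cryptogr.} 13 (1998), 131--146.

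\bibitem{Euler} L. Euler, Recherches sur une nouvelle esp\`ece de quarr\'es magiques, \emph{Verh. Zeeuwsch Genootsch. Wetensch. Vlissingen} 9 (1782), 85--239.

\bibitem{Hughes} D. R. Hughes, Generalized incidence matrices over group algebras, \emph{Illinois J. Math.} 1 (1957), 545--551.

\bibitem{Jungnickel} D. Jungnickel, Existence results for translation nets, in \emph{Finite Geometries and Designs}, London Math. Soc. Lecture Note Ser. 49, Cambridge University Press, 1981, 172--196.

\bibitem{KS} A. Keita and I. Shapiro, Transitive sets of mutually orthogonal Latin squares, arXiv:2601.22205 (2026).

\bibitem{MacNeish} H. F. MacNeish, Euler squares, \emph{Ann. of Math.} (2) 23 (1922), 221--227.

\bibitem{McFarland} R. L. McFarland, A family of difference sets in non-cyclic groups, \emph{J. Combin. Theory Ser. A} 15 (1973), 1--10.

\bibitem{MMM} B. D. McKay, A. Meynert and W. Myrvold, Small Latin squares, quasigroups, and loops, \emph{J. Combin. Des.} 15 (2007), 98--119.

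\bibitem{Parker} E. T. Parker, Construction of some sets of mutually orthogonal Latin squares, \emph{Proc. Amer. Math. Soc.} 10 (1959), 946--949.

\bibitem{Sprague} A. P. Sprague, Translation nets, \emph{Mitt. Math. Sem. Giessen} 157 (1982), 46--68.

\bibitem{Wilson} R. M. Wilson, Constructions and uses of pairwise balanced designs, in \emph{Combinatorics}, Math. Centre Tracts 55, Amsterdam, 1974, 18--41.

\end{thebibliography}

\end{document}
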